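\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\M{{\cal M}}
\def\N{{\cal N}}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\HH{{\cal H}}
\def\OO{{\cal O}}
\def\G{{\cal G}}
\def\CC{\mathbb{C}}
\def\tr{\mathop{\rm tr}}
\def\la{\langle}
\def\ra{\rangle}
\def\proof{\noindent{\bf Proof~}}
\def\qed{\hfill$\Box$\bigskip}
\def\step#1{\medskip\noindent\underline{#1}\medskip\par\nopagebreak}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\centerline{{\Large\bf Rigidity of natural Frobenius submanifolds}}

\vspace{.3in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{{\bf Abstract}}

\begin{quote}\small
Let $\N$ be a flat $n$-dimensional submanifold of a Frobenius manifold whose tangent spaces are semisimple subalgebras. If the codimension is at most $n-2$, and the Dubrovin system generated by the unity is irreducible at one generic point, then $\N$ is shown to be an affine subspace. It is automatically tangent to the unity and Euler fields, and so is a natural Frobenius submanifold. Irreducibility cannot be omitted, and the bound $n-2$ is optimal for every even $n$. For the orbit space of an irreducible Coxeter group no hypothesis of semisimplicity or irreducibility is needed, and the only proper submanifolds in this range are of type $B_n\subset D_{n+1}$ and $F_4\subset E_6$.
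\end{quote}

\section{Introduction}

A non-degenerate submanifold $\N$ of a Frobenius manifold $\M$ acquires a metric by restriction, and a multiplication, a unity and an Euler field by orthogonal projection. Strachan [S1] calls $\N$ a natural Frobenius submanifold if these make it a Frobenius manifold and $T\N\circ T\N\subset T\N$. The main theorem of [S1] states that this is so whenever $\N$ is flat, closed under multiplication, and tangent to the unity $e$ and the Euler field $E$.

Lin [L] replaced the two tangency conditions by necessary and sufficient ones: the projection of $e$ must be parallel on $\N$, and the shape operator of $E^\perp$ must be a constant multiple of the identity. Submanifolds closed under multiplication were described in canonical coordinates in [S2], and the caustic was studied further by Reyes [R]. These results do not determine which submanifolds are flat. In particular, Lin's classification of hypersurfaces takes flatness as given. The non-linear examples in [S1] are all surfaces, while those of higher dimension are linear, like the foldings found by Zuber [Z].

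It will be shown here that this pattern is forced in small codimension. Suppose that $\N$ is closed under multiplication and semisimple, that it satisfies an irreducibility condition at one point, and that
\[
\mathop{\rm codim}\N\le\dim\N-2\,.
\]
In this range Theorem \ref{main} improves the theorems of [S1] and [L] in three ways. No condition on $e$ or $E$ is needed. The conclusion is stronger, $\N$ being an affine subspace whose prepotential is the restriction of that of $\M$. Finally, flatness itself becomes equivalent to a linear algebra condition at one point.

Section 2 sets up the induced structures, and section 3 restricts a formal deformed flat coordinate of $\M$ to $\N$. The main theorem is proved in section 4 and applied to Coxeter groups in section 5. Section 6 constructs non-linear examples just beyond the bound. Everything is holomorphic; real analytic manifolds are covered by complexification.

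\section{Submanifolds closed under multiplication}

Let $\M$ be a Frobenius manifold of charge $d$ [D1], with metric $\la\,,\ra$ and flat connection $\nabla$. Put
\[
C_X=X\circ\,,\qquad U=E\circ\,,\qquad V=\tfrac{2-d}{2}-\nabla E\,.
\]
The operators $C_X$ and $U$ are self-adjoint, $V$ is skew and parallel, and
\begin{equation}
\nabla_XC_Z-\nabla_ZC_X=C_{[X,Z]}\,,\qquad \nabla_XU=C_X+[C_X,V]\,.
\label{basic}
\end{equation}
These relations give the compatibility of the Dubrovin system
\begin{equation}
\nabla_XY=zX\circ Y\,,\qquad z\partial_zY=(zU+V)Y\,.
\label{dub}
\end{equation}
Nearby tangent spaces will be identified by means of flat coordinates.

Throughout, $\N\subset\M$ is a connected submanifold of dimension $n$ and codimension $k$, with non-degenerate induced metric and $T\N\circ T\N\subset T\N$. Its connection is $\nabla^\N$, its normal bundle is $\nu$, and its second fundamental form is $\Omega(X,Z)=\nabla_XZ-\nabla^\N_XZ$. The invariance of the metric gives $T\N\circ\nu\subset\nu$.

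Near a point where $T\N$ is semisimple, let $e_1,\ldots,e_n$ be its primitive idempotents, and put $e_\N=e_1+\ldots+e_n$ and $e_0=e-e_\N$. The operators $P_a=e_a\circ$ are the projections of an orthogonal decomposition
\[
T\M|_\N=\HH_0\oplus\ldots\oplus\HH_n\,,\qquad
\HH_0=\nu_0\,,\qquad \HH_a=\CC e_a\oplus\nu_a\quad(a\ge1)\,,
\]
where $\nu_a=P_a\nu$. Write $\nabla_a=\nabla_{e_a}$ and
\[
S=\{c\in\{1,\ldots,n\}:\nu_c=0\}\,.
\]

\begin{lemma}\label{blocks}
{\rm(i)} For $a,b\ge1$ one has $[e_a,e_b]=0$ and $\nabla_aP_b=\nabla_bP_a$. Thus $e_a=\partial_a=\partial/\partial u^a$ for suitable coordinates $u^1,\ldots,u^n$ on $\N$.

{\rm(ii)} If $c\in S$, then $\Omega(e_a,e_c)\in\nu_a$ for $1\le a\ne c$, and $\Omega(e_\N,e_c)\in\nu_0$.

{\rm(iii)} The eigenvalues of $U-u^a$ on $\HH_a$ are constant, where $u^0=0$.
\end{lemma}

\proof Differentiating $P_bP_c=\delta_{bc}P_c$ gives $P_c(\nabla P_b)P_c=0$ for all $b,c$. By (\ref{basic}) the diagonal blocks of $C_{[e_a,e_b]}$ therefore vanish. This operator is block diagonal, and (i) follows.

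Let $a,b,c$ be distinct, with $a,c\ge1$, and let $\sigma$ be a section of $\HH_a$. Then
\[
P_b\nabla_c\sigma=P_b(\nabla_cP_a)\sigma=P_b(\nabla_aP_c)\sigma=0\,.
\]
Hence $\nabla_ce_a\in\HH_a\oplus\HH_c$. The case $b=0$ also gives $\la\nabla_ce_0,\sigma\ra=0$, so that $\nabla_ce_\N=-\nabla_ce_0\in\HH_0\oplus\HH_c$. Since $\HH_c$ is tangent to $\N$ when $c\in S$, this proves (ii).

Finally, (\ref{basic}) gives $\partial_b\tr(P_aU^j)=j\delta_{ab}\tr(P_aU^{j-1})$. The traces of the powers of $U-u^a$ on $\HH_a$ are therefore constant.
\qed

For $c\in S$ the coordinate $u^c$ will be normalized so that $Ue_c=u^ce_c$.

\bigskip

\noindent{\bf Definition} A point $p\in\N$ is {\it generic} if $T_p\N$ is semisimple and the spectra of $U(p)$ on $\HH_0,\ldots,\HH_n$ are pairwise disjoint. At such a point, $\C$ denotes the smallest subspace of $T_p\M$ which contains $e$ and is invariant under $U(p)$ and $V$. The point is {\it irreducible} if no proper non-zero subspace of $\C\otimes\CC(z)$, over the field $\CC(z)$, is preserved by $z\partial_z-zU(p)-V$.

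\bigskip

By Lemma \ref{blocks}(iii), generic points are dense in the semisimple locus of $\N$. A generic point is certainly irreducible if the second equation of (\ref{dub}) is irreducible on the whole of $T_p\M$.

\begin{lemma}\label{cyclic}
Let $p$ be generic. Near $p$, the tangent spaces of $\N$ and the values of $E|_\N$ and $\Omega$ lie in the fixed subspace $\C$.
\end{lemma}

\proof Near $p$ each $P_b$ is a spectral projection of $U$, and so a holomorphic function $P_b(U)$ of it. By (\ref{basic}),
\[
\partial_bU=P_b(U)+[P_b(U),V]\,.
\]
If $U$ preserves $\C$, so does the right hand side. By uniqueness for ordinary differential equations, $U$ and the $P_b$ preserve $\C$ at all points of $\N$ near $p$. Hence $e_b=P_be$ and $E=Ue$ lie in $\C$, and so do $\nabla_ae_b$ and $\nabla^\N_ae_b$.
\qed

\section{Deformed flat coordinates on a submanifold}

Let $p$ be generic and suppose that $1\in S$. Let $\OO$ be the ring of holomorphic functions on a small polydisc about $p$ in the coordinates $u^a$. The formal solutions in the next lemma are of a standard kind [D2]. A proof is included since $\N$ is not assumed to carry an Euler field.

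\begin{lemma}\label{formal}
The system (\ref{dub}), with $X\in T\N$, has a formal solution
\[
Y=e^{zu^1}(Y_0+Y_1z^{-1}+\ldots)
\]
in which $Y_0$ is a nowhere vanishing multiple of $e_1$. If $\N$ is flat, there is also a series $y$ of this form, with coefficients in $T\N$, satisfying $\nabla^\N_Xy=zX\circ y$.
\end{lemma}

\proof The operators $\D_b=\nabla_b-zP_b$ commute. Seek a series $Z=e_1+O(z^{-1})$ with $P_1Z=e_1$ and $\D_1Z=(\rho_1-z)Z$, where $\rho_1\in\OO[[z^{-1}]]$. This amounts to
\[
\rho_1e_1=P_1\nabla_1Z\,,\qquad z(Z-e_1)=\rho_1(Z-e_1)-(1-P_1)\nabla_1Z\,,
\]
which may be solved recursively.

Let $\D$ be one of the $\D_b$, or $z\partial_z-zU-V$. Write $\D Z=\sigma Z+Z'$ with $\sigma$ scalar and $P_1Z'=0$. Since $\D$ commutes with $\D_1$, the series $(\D_1+z-\rho_1)Z'$ is a multiple of $Z$. If $Z'\ne0$, its leading coefficient would then lie both in $\HH_1$ and in $\ker P_1$. Hence $Z'=0$.

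It follows that $\D_bZ=(\rho_b-z\delta_{1b})Z$ with $\rho_b\in\OO[[z^{-1}]]$, and that $\rho=\sum\rho_bdu^b$ is closed. The series $Y=\exp(zu^1-\int\rho)Z$ is killed by every $\D_b$, and $(z\partial_z-zU-V)Y=\kappa(z)Y$ with $\kappa$ independent of $u$. As $UY_0=u^1Y_0$ and $\la VY_0,Y_0\ra=0$, one has $\kappa=O(z^{-1})$. This term is removed by multiplying $Y$ by a series with constant coefficients.

If $\N$ is flat, the operators $\nabla^\N_b-zP_b$ on $T\N$ commute, by the tangential part of Lemma \ref{blocks}(i). The same construction then yields $y$.
\qed

Irreducibility will be used only through the following consequence.

\begin{lemma}\label{indep}
If $p$ is irreducible, then
\begin{equation}
\la s,Y(p)\ra\ne0\qquad\mbox{for all non-zero }s\in\C[z^{-1}]\,.
\label{I}
\end{equation}
\end{lemma}

\proof One has $z\partial_z\la s,Y\ra=\la z\partial_zs+zUs-Vs,Y\ra$. The subspace of $\C\otimes\CC(z)$ orthogonal to $Y(p)$ is therefore preserved by the Dubrovin operator with $z$ replaced by $-z$. It does not contain $e_1$, so it is zero.
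\qed

For vector fields $X,Z$ on $\N$ define the scalar differential operator
\[
L(X,Z)=XZ-\nabla^\N_XZ-z\,X\circ Z\,.
\]
The induced metric is $\sum\eta_a(du^a)^2$, where $\eta_a=\la e_a,e_a\ra$. For $a\neq b$ this gives
\begin{equation}
L(e_a,e_b)=\partial_a\partial_b-\alpha_{ab}\partial_a-\alpha_{ba}\partial_b\,,\qquad
\alpha_{ab}=\frac{\partial_b\eta_a}{2\eta_a}\,.
\label{laplace}
\end{equation}
These operators act on the space ${\cal F}=e^{zu^1}\OO((z^{-1}))$. The element $\chi=z^{-1}\la e,Y\ra$ of ${\cal F}$ satisfies $X\chi=\la X,Y\ra$, and hence
\begin{equation}
L(X,Z)\chi=\la\Omega(X,Z),Y\ra\,.
\label{defect}
\end{equation}

Suppose now that $\N$ is flat. The one-form $\la y,\cdot\ra$ is closed, and $\partial_1$ is invertible on ${\cal F}$ and commutes with every $\partial_a$. Thus $\varphi=\partial_1^{-1}\la y,e_1\ra$ has gradient $y$, and
\begin{equation}
L(X,Z)\varphi=0\,,\qquad \varphi=e^{zu^1}(\varphi_1z^{-1}+\ldots)\,,
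\label{intrinsic}
\end{equation}
with $\varphi_1$ nowhere zero.

The series $\chi$ and $\varphi$ will be compared by a dressing operator, a device borrowed from the theory of the KP hierarchy (see, for example, [SW]). If $w\in\OO$ is independent of $u^c$ for all $c\in S\setminus\{1\}$, define
\[
\widehat w\,(e^{zu^1}f)=e^{zu^1}\sum_{l\ge0}\frac{1}{l!}\,(\partial_1^lw)\,\partial_z^lf\,.
\]
Informally, $\widehat w$ is $w$ with $u^1$ replaced by $\partial_z$. An operator $K=\sum_{j\ge j_0}z^{-j}\widehat w_j$ on ${\cal F}$ will be called {\it admissible}.

\begin{lemma}\label{adm}
An admissible operator $K$ commutes with multiplication by $\OO$ and with $\partial_c$ for all $c\in S$. The commutators $[K,z]$ and $[\partial_a,K]$, for $a\notin S$, are admissible. If $K\ne0$, then $K$ is injective.
\end{lemma}

\proof On the coefficient $f$, the operator $\partial_1$ acts as $z+\partial_1$. The identity $\partial_z^l(zf)=z\partial_z^lf+l\partial_z^{l-1}f$ gives $[\widehat w,z]=\widehat{\partial_1w}$, and hence $[\partial_1,\widehat w]=0$. For $a\ne1$ one has $[\partial_a,\widehat w]=\widehat{\partial_aw}$. Lastly, the leading coefficient of $Kg$ is the product of the leading coefficients of $K$ and $g$.
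\qed

\section{Natural Frobenius submanifolds of small codimension}

\begin{theorem}\label{main}
Let $\N$ be a connected non-degenerate submanifold of a Frobenius manifold, of dimension $n$ and codimension $k$, with $T\N\circ T\N\subset T\N$. Let $p\in\N$ be an irreducible generic point. Suppose that $k\le n-2$ or, more generally, that
\begin{equation}
\dim\nu_a<|S|\,,\qquad a=0,\ldots,n\,.
\label{mult}
\end{equation}
Then the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $\N$ is flat;
\item[{\rm(b)}] $\N$ is a natural Frobenius submanifold;
\item[{\rm(c)}] $\N$ is locally an affine subspace in the flat coordinates of $\M$, and is tangent to $e$ and $E$;
\item[{\rm(d)}] the single space $T_p\N$ contains $e$ and is invariant under $U(p)$ and $V$.
\end{itemize}
When they hold, the prepotential of $\N$ is the restriction of that of $\M$. The same conclusions hold if irreducibility is replaced by (\ref{I}).
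\end{theorem}

\noindent The substance of the theorem is that (a) implies (d). By the Gauss equation flatness is only a quadratic condition on $\Omega$, and it does not force $\Omega$ to vanish by linear algebra alone.

\bigskip

\proof Suppose first that $k\le n-2$. Exactly $n-|S|$ of the spaces $\nu_1,\ldots,\nu_n$ are non-zero, so $|S|\ge n-k\ge2$. Each $\nu_a$ has dimension at most $k-(n-|S|-1)\le|S|-1$. Thus (\ref{mult}) holds. In either case $S$ is non-empty, and one may take $1\in S$.

By Lemma \ref{cyclic}, $T_p\N\subset\C$, so (d) says that $T_p\N=\C$. The same lemma then gives (c) near $p$, and hence everywhere by analytic continuation. If (c) holds, then $e$, $E$ and the prepotential restrict to $\N$, and (b) follows. Trivially (b) implies (a).

It remains to deduce (d) from (a) and (\ref{I}). Linear independence of finitely many series is an open condition. After shrinking the polydisc, therefore,
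\begin{equation}
\la s,Y(q)\ra\ne0\qquad\mbox{for all $q$ and all non-zero }s\in\C\oplus z^{-1}\C\,.
\label{Iq}
\end{equation}

\step{Existence of a dressing operator}

An admissible $K$ with $\chi=K\varphi$ will be constructed order by order. Let $c\in S\setminus\{1\}$. By Lemma \ref{blocks}(ii), $\Omega(e_1,e_c)=0$. Hence $L(e_1,e_c)$ kills both $\chi$ and $\varphi$, by (\ref{defect}) and (\ref{intrinsic}). It also commutes with all admissible operators, by (\ref{laplace}) and Lemma \ref{adm}.

Suppose that $K'$ is admissible and that $\chi-K'\varphi$ has leading term $e^{zu^1}z^{-j}g$. The leading terms of $L(e_1,e_c)(\chi-K'\varphi)=0$ and $L(e_1,e_c)\varphi=0$ are
\[
\partial_cg=\alpha_{1c}\,g\,,\qquad \partial_c\varphi_1=\alpha_{1c}\,\varphi_1\,.
\]
Thus $w=g/\varphi_1$ is independent of every such $u^c$. Replacing $K'$ by $K'+z^{1-j}\widehat w$ removes the leading term. Starting from $K'=0$ and iterating gives $K$.

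\step{The operator $K$ commutes with every $\partial_a$}

Fix $a\in\{1,\ldots,n\}\setminus S$ and put $K_a=[\partial_a,K]$. For $c\in S$, equations (\ref{laplace}), (\ref{defect}) and (\ref{intrinsic}) give
\[
\la\Omega(e_a,e_c),Y\ra=L(e_a,e_c)K\varphi=K_a(\partial_c-\alpha_{ac})\varphi\,.
\]
The $|S|$ sections $\Omega(e_a,e_c)$ lie in $\nu_a$. By (\ref{mult}) they satisfy a relation $\sum_{c\in S}x_c\Omega(e_a,e_c)=0$, with $x_c\in\OO$ not all zero. Consequently
\[
K_ag=0\,,\qquad\mbox{where}\quad g=\sum_{c\in S}x_c(\partial_c-\alpha_{ac})\varphi\,.
\]
On the other hand,
\[
Kg=\sum_{c\in S}x_c(\partial_c-\alpha_{ac})\chi
=\Big\la\sum_{c\in S}x_ce_c-z^{-1}\sum_{c\in S}x_c\alpha_{ac}\,e\,,\;Y\Big\ra\,.
\]
This is non-zero by (\ref{Iq}) and Lemma \ref{cyclic}, so $g\ne0$. The admissible operator $K_a$ is thus not injective, and hence $K_a=0$.

\step{The operator $K$ commutes with $z$}

It is now known that $K$ commutes with all differential operators in $u$ whose coefficients lie in $\OO$. Therefore
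\begin{equation}
\la\Omega(X,Z),Y\ra=L(X,Z)K\varphi=[K,z]\,(X\circ Z)\varphi\,.
\label{last}
\end{equation}
Take $X=e_\N$ and $Z=e_c$ with $c\in S$. The sections $\Omega(e_\N,e_c)$ lie in $\nu_0$, so by (\ref{mult}) they too satisfy a non-trivial relation, with coefficients $x_c\in\OO$. Then $[K,z]$ kills $g=\sum x_c\partial_c\varphi$. Again $g\neq0$, since $Kg=\la\sum x_ce_c,Y\ra\ne0$. Hence $[K,z]=0$.

\step{The tangent space is $\C$}

Equation (\ref{last}) now reads $\la\Omega(X,Z),Y\ra=0$. Since $\Omega$ takes values in $\C$, it vanishes by (\ref{Iq}).

It follows that $\nabla$ preserves $\nu$, so the normal part $Y^\perp=e^{zu^1}f$ of $Y$ is killed by $\nabla_1-zP_1$. As $P_1\nu=0$, this says that $(z+\nabla_1)f=0$, whence $f=0$. Every vector of $\C\cap\nu_p$ is then orthogonal to $Y(p)$, and is zero by (\ref{I}). Since $T_p\N\subset\C$, one concludes that $\C=T_p\N$.
\qed

\noindent{\bf Example} The irreducibility hypothesis cannot be omitted, even in codimension two. Let $\N_0$ be a semisimple Frobenius manifold of charge $d$, with a canonical coordinate $u^1$ which is not an affine function of the flat coordinates. Let $I$ be the plane with
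\[
F=\tfrac12t_1^2t_2\,,\qquad E=t_1\partial_{t_1}+(1-d)t_2\partial_{t_2}\,.
\]
In $\N_0\times I$ the graph $t_1=u^1$, $t_2=0$ has the orthogonal idempotents $e_a+\delta_{a1}\partial_{t_1}$ as a tangent frame. It is tangent to $e$ and $E$, and is isometric to $\N_0$. It is therefore a natural Frobenius submanifold, but it is not affine. Products also show that tangency to $e$ and $E$ may fail [L].

\section{Submanifolds of Coxeter orbit spaces}

Let $W$ be an irreducible finite Coxeter group of rank $m$, with degrees $h=d_1>d_2\ge\ldots\ge d_m=2$, and let $\M_W=\CC^m/W$ be its Frobenius manifold. The following facts will be used.
\begin{itemize}
\item The eigenvalues of $V$ are $\frac12-(d_i-1)/h$. They lie in $(-\frac12,\frac12)$, and that of $e$ is simple. The determinant of $U$ is the discriminant of $W$ [D1].
\item Let $x(\lambda)\in\CC^m$ be a branch of the preimage of $p-\lambda e$. Let $J(\lambda)$ be the Jacobian matrix, at $x(\lambda)$, of the flat coordinates with respect to suitably scaled orthonormal coordinates. Then $JJ^*=U-\lambda$, where $U=U(p)$, and $J$ is a fundamental solution of
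\begin{equation}
\partial_\lambda\zeta=(V-\tfrac12)(U-\lambda)^{-1}\zeta\,.
\label{GM}
\end{equation}
This is the Gauss--Manin system of [D1, D2].
\item The Lyashko--Looijenga map, which sends a point to the characteristic polynomial of $U$, has finite fibres [B, \S5].
\end{itemize}

\begin{prop}\label{cox}
A non-degenerate submanifold of $\M_W$ which is closed under multiplication has generic points. Condition (\ref{I}) holds at every generic point with $1\in S$.
\end{prop}

\proof By (\ref{basic}), $X(\tr U^j)=j\tr(C_XU^{j-1})$. The integral curves of a nilpotent vector field thus lie in the finite fibres of the Lyashko--Looijenga map. Hence $T\N$ is generically semisimple.

Next, $U(p)$ is diagonalizable. To see this, let $f$ be a polynomial whose roots are simple and are the eigenvalues of $U(p)$, and let $X=f(E)$, powers being taken with respect to $\circ$. Each $X(\tr U^j)$ is a polynomial in $\tr U,\ldots,\tr U^m$ and vanishes at $p$. The integral curve of $X$ through $p$ therefore stays in a fibre. So $X(p)=0$, that is, $f(U(p))=0$.

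\step{The system (\ref{GM}) is irreducible on $\C$}

The monodromy group $G$ of (\ref{GM}) is a subgroup of $W$. If $\pi_0$ is an endomorphism of $\CC^m$ commuting with $G$, then
\[
\pi=J\pi_0J^{-1}=J\pi_0J^*(U-\lambda)^{-1}
\]
is a rational function of $\lambda$.

Let $u$ be an eigenvalue of $U$. The matrix $J$ has a limit $J(u)$, whose kernel is spanned by the roots orthogonal to $x(u)$. This kernel is defined over $\mathbb{R}$, and so is non-degenerate. Hence $J(u)$ has the same image as $J(u)J(u)^*=U-u$, and $J(u)^*$ vanishes on $\ker(U-u)$. Since $U$ is diagonalizable, $(\lambda-u)\pi\to0$, and $\pi$ has no pole at $u$.

At infinity, the leading term $\pi_j\lambda^j$ of $\pi$ satisfies $j\pi_j=[\pi_j,V]$. The eigenvalues of $V$ differ by less than $1$, so $j=0$. Thus $\pi$ is constant. It then commutes with the coefficient matrix of (\ref{GM}), and so with $V$ and $U$.

As $G$ is finite, it follows that $T_p\M$ is a direct sum of subspaces, invariant under $U$ and $V$, on each of which (\ref{GM}) has irreducible monodromy. The eigenvalue of $e$ is simple, so $e$ lies in one summand. That summand contains the invariant subspace $\C$, and hence equals it.

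\step{Passage to the Dubrovin system}

At the point $p$ put
\[
\xi_j=\sum_{i\ge0}Y_i\,\frac{(u^1-\lambda)^{i+j-1/2}}{\Gamma(i+j+\frac12)}\,.
\]
By (\ref{dub}), $(U-u^1)Y_0=0$ and $(U-u^1)Y_{i+1}=-(V+i)Y_i$. Hence, as formal series,
\begin{equation}
\partial_\lambda\xi_j=-\xi_{j-1}\,,\qquad (U-\lambda)\xi_j=(j+\tfrac12-V)\xi_{j+1}\,.
\label{xi}
\end{equation}
Suppose that $\la s,Y\ra=0$, where $s=\sum_{j=0}^rs_jz^{-j}$ with $s_j\in\C$ and $s_r\ne0$. Then $\sum\la s_j,\xi_j\ra=0$. The operators $j+\frac12\pm V$ are invertible, so by (\ref{xi}) this relation takes the form $\la\sigma,\xi_0\ra=0$, with $\sigma\in\C[\lambda]$ of degree exactly $r$.

Now (\ref{xi}) also gives $(U-\lambda)\partial_\lambda\xi_0=(\frac12+V)\xi_0$. The subspace of $\C\otimes\CC(\lambda)$ orthogonal to $\xi_0$ is therefore preserved by $\partial_\lambda-(V-\frac12)(U-\lambda)^{-1}$. It contains $\sigma$ but not $e_1$, which contradicts the previous step.
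\qed

Thus Theorem \ref{main} applies to $\M_W$ under condition (\ref{mult}) alone. When $k\le n-2$ the possibilities can be listed.

\begin{theorem}
Let $\N\subset\M_W$ be a connected, non-degenerate, flat submanifold which is closed under multiplication, with $\frac m2+1\le n<m$. Then $\N$ is an open subset of a linear subspace. This subspace is a natural Frobenius submanifold of Coxeter type $W'$, where
\[
(W',W)=(B_n,D_{n+1})\qquad\mbox{or}\qquad(W',W)=(F_4,E_6)\,.
\]
\end{theorem}

\proof By Theorem \ref{main} and Proposition \ref{cox}, $\N$ is open in $p+\C$ and $E(p)\in\C$. The map $p\mapsto E(p)$ is the invertible linear operator $\frac{2-d}{2}-V$, which preserves $\C$. Hence $p\in\C$.

The linear subspace $\C$ is a generically semisimple Frobenius manifold with polynomial prepotential and positive degrees. By Hertling's theorem [H, Theorem 5.25], such a manifold is a product of Coxeter orbit spaces with a common Coxeter number. The top degree is simple, so there is one factor, of type $W'$ say. Its Coxeter number is $h$, and its degrees are among those of $W$. With $n<m\le2n-2$, the table of degrees leaves the two stated pairs together with
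\[
(D_n,A_{2n-3})\ \ (n\mbox{ odd})\,,\qquad(E_7,B_9)\,,\qquad(E_7,D_{10})\,,\qquad(F_4,B_6)\,.
\]

Since $e$ and $E$ are tangent to $\C$, one has $U=\sum u^aP_a$ there, where $E=\sum u^ae_a$. So the discriminant of $W$ restricts to a polynomial with the same zeros as the discriminant of $W'$. Up to constant factors these polynomials are monic in the top flat coordinate $t^1$, of degrees $m$ and $n$.

For $D_n$ and $E_7$ the discriminant is irreducible, so $n$ would divide $m$. This is impossible. The discriminant of $B_6$ has a factor of degree one in $t^1$, whereas both irreducible factors for $F_4$ have degree two. This excludes the last pair.
\qed

Both cases occur, as foldings [Z]. For every other $W$ there is no flat submanifold closed under multiplication in this range of dimensions. The case $W=A_4$, $n=3$ includes the observation in [S1] that the caustic of $A_4$ is curved.

\section{Non-linear Frobenius submanifolds}

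\begin{theorem}\label{sharp}
For every $n\ge2$ there is a natural Frobenius submanifold of dimension $n$ which is tangent to $e$ and $E$, has an irreducible generic point, and is not affine. Its codimension is $n-1$ if $n$ is even, and $n$ if $n$ is odd.
\end{theorem}

\noindent The construction multiplies one block of the resolvent of $V$ by a scalar function. This is a form of the convolution of Fuchsian systems studied by Katz [K].

\bigskip

\proof Let $\HH=\HH_1\oplus\ldots\oplus\HH_n$ be a fixed orthogonal sum with projections $P_a$. Let $U=\sum u^aP_a$ with distinct $u^a$, let $V$ be skew, and put
\[
\omega_b=\Big[P_b\,,\sum_{a\ne c}\frac{P_aVP_c}{u^c-u^a}\Big]\,.
\]
The equations
\begin{equation}
\partial_bV=[V,\omega_b]\,,\qquad\partial_b\psi=-\omega_b\psi
\label{iso}
\end{equation}
are completely integrable, and the first expresses the compatibility of
\begin{equation}
\partial_bY=(zP_b-\omega_b)Y\,,\qquad z\partial_zY=(zU+V)Y
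\label{lin}
\end{equation}
(see [JMMS, G]). The diagonal blocks of $V$ stay constant, and an eigenvector $\psi$ stays an eigenvector. If all the $\HH_a$ are lines, and $\psi$ is an eigenvector with no zero component, then the metric
\begin{equation}
\sum_a\la P_a\psi,\psi\ra\,(du^a)^2
\label{metric}
\end{equation}
is flat [D1, Lecture 3].

\step{The metric depends on one block of the resolvent}

Suppose that $\HH_1,\ldots,\HH_{n-1}$ are lines and that $V\psi=\mu\psi$ with $\mu\ne0$. Let $\Pi=1-P_n$, and define on $\Pi\HH$
\[
A=\Pi V\Pi\,,\qquad B_c=\Pi\omega_c\Pi\,,\qquad
\G=\Pi(\theta-V)^{-1}\Pi=\theta^{-1}+A\theta^{-2}+\ldots\,.
\]
The matrix $B_c$ depends only on $A$ and $u$. One has
\[
\Pi VP_n(\theta-V)^{-1}\Pi=(\theta-A)\G-1\,,\qquad \Pi(\theta-V)^{-1}P_nV\Pi=\G(\theta-A)-1\,,
\]
and $\Pi VP_n\psi=(\mu-A)\Pi\psi$. For $c<n$, equations (\ref{iso}) therefore give
\begin{align*}
\partial_c\G&=[\G,B_c]+\frac{P_c(\theta-A)\G-\G(\theta-A)P_c}{u^c-u^n}\,,\\
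\partial_c\Pi\psi&=-B_c\Pi\psi+\frac{P_c(\mu-A)\Pi\psi}{u^c-u^n}\,,
\end{align*}
while $\partial_1+\ldots+\partial_n$ kills $\G$ and $\psi$.

These equations determine the Taylor series of $\Pi\psi$, and of each coefficient of $\G$, from their initial values. They are unchanged if $\G$ is multiplied by $1-\beta^2\theta^{-2}$, with $\beta$ constant, since this does not alter $A$. Moreover $\la\psi,\psi\ra=0$, because $\mu\ne0$, so the metric (\ref{metric}) is determined by $\Pi\psi$. Hence two solutions of (\ref{iso}) give the same metric if initially they have the same $\mu$ and $\Pi\psi$, and their matrices $\G$ differ by this factor.

\step{Choice of initial data}

Choose $\mu$ and $\beta$ such that $1,\mu,\beta$ are linearly independent over $\mathbb{Q}$, and put $\ell=\lceil n/2\rceil$. Let
\[
V=\begin{pmatrix}A&v\\-v^T&0\end{pmatrix}
\]
be a diagonalizable skew $n\times n$ matrix. Its eigenvalues are to be $\pm\mu$, then $\pm\beta$ with multiplicity $n-1-\ell$ each, and also $0$ if $n$ is odd. Take $V$ generic in its orthogonal conjugacy class, so that the off-diagonal entries of $A$ and all entries of the $\mu$-eigenvector $\psi$ are non-zero. The resulting metric (\ref{metric}) is flat.

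Here $\G^{-1}=Z(\theta)=\theta-A+vv^T/\theta$, and $Z(\beta)$ has rank $\ell$. Write $\frac12\beta Z(\beta)=Q_1Q_2^T$, where $Q_1$ and $Q_2$ are $(n-1)\times\ell$ matrices of rank $\ell$. Since $Z(-\theta)=-Z(\theta)^T$,
\begin{equation}
\frac{\theta^2Z(\theta)}{\theta^2-\beta^2}=\theta-A+\frac{Q_1Q_2^T}{\theta-\beta}+\frac{Q_2Q_1^T}{\theta+\beta}\,.
\label{schur}
\end{equation}

Now replace the line $\HH_n$ by $\HH_n'=\CC^\ell\oplus\CC^\ell$, with inner product $x\cdot y'+y\cdot x'$, and put
\[
V'=\begin{pmatrix}A&-Q_1&-Q_2\\Q_2^T&\beta&0\\Q_1^T&0&-\beta\end{pmatrix}.
\]
This operator is skew, and the Schur complement of $\theta-V'$ is (\ref{schur}). Three things follow. First, $\G'=(1-\beta^2\theta^{-2})\G$. Secondly, the eigenvalues of $V'$ lie in $\{0,\pm\mu,\pm\beta\}$. Thirdly, since $Z(\mu)\Pi\psi=0$, there is a $\mu$-eigenvector $\psi'=(\Pi\psi,x,y)$.

Let $V'$ and $\psi'$ evolve by (\ref{iso}). By the previous step they define the same flat metric as $V$ and $\psi$. In particular $x\cdot y\ne0$.

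\step{The ambient Frobenius manifold}

At the initial point choose a nilpotent $\ell\times\ell$ matrix $\Lambda$ for which $y$ is a cyclic vector. Choose also an invertible symmetric matrix $\Sigma$ with $\Sigma\Lambda=\Lambda^T\Sigma$; in the basis $\Lambda^jy$ the antidiagonal matrix of ones will do. The operators
\[
\begin{pmatrix}f(\Lambda)^T&\Sigma g(\Lambda)\\0&f(\Lambda)\end{pmatrix},\qquad f,g\mbox{ polynomials},
\]
form a commutative algebra of self-adjoint operators on $\HH_n'$. It has dimension $2\ell$, and $(x,y)$ is a cyclic vector for it. Let $\mathfrak m$ be its ideal of nilpotent elements, extended by zero on the other blocks. If $V_0={\rm diag}(0,\beta,-\beta)$ is the block diagonal part of $V'$, then $[V_0,\mathfrak m]\subset\mathfrak m$.

Since $2\beta\notin\mathbb{Z}$, the system (\ref{lin}) for $V'$ has a unique formal fundamental solution $R\,e^{zU}z^{V_0}$ with $R=1+O(z^{-1})$ (see [G]). Uniqueness gives $R(-z)^*R(z)=1$.

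For $T\in\mathfrak m$, modify the trivial bundle on $\mathbb{CP}^1$ at $z=\infty$ by taking the columns of $Re^{-zT}$ as a frame there. As $e^{-zT}$ is a polynomial in $z$, only finitely many terms of $R$ are involved. One obtains a holomorphic family of bundles, parametrized by $(u,T)$, which are trivial for small $T$.

In the new frame the formal solution is $e^{z(U+T)}z^{V_0}$, whose logarithmic derivative is
\[
d\big(z(U+T)\big)+\big(V_0+z[T,V_0]\big)\frac{dz}{z}\,.
\]
The flat connection thus has Poincar\'e rank one at infinity. Its logarithmic pole at $z=0$ is unchanged. The flat pairing of the fibres at $z$ and $-z$ stays non-degenerate at infinity, because $T$ is self-adjoint.

Let $C$ denote the leading coefficient at infinity of the connection in the directions $(u,T)$. At the initial point $C=dU+dT$, so $X\mapsto C_X\psi'$ is an isomorphism. Also, $\psi'$ is a horizontal eigenvector of the residue at $z=0$. By the construction theorem of Sabbah [Sa, Th\'eor\`eme VII.3.6] (see also [HM, Theorem 4.5]), such data make the space of $(u,T)$ a Frobenius manifold $\M$. Its unity is $\psi'$, and its Dubrovin system is the given connection.

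The submanifold $\N=\{T=0\}$ has the idempotents $P_a\psi'$ as a tangent frame. It is therefore closed under multiplication and tangent to $e$ and $E=U\psi'$. Its metric is (\ref{metric}), which is flat. By the theorem of [S1] it is a natural Frobenius submanifold, and its codimension is $\dim\mathfrak m=2\ell-1$.

\step{Irreducibility}

At the initial point, a subsystem of $z\partial_z-zU-V'$ defines a subbundle of the trivial bundle on $\mathbb{CP}^1$. Apply the residue theorem to its determinant. The residue at $0$ is a sum of eigenvalues of $V'$, and the formal solution shows that the residue at $\infty$ is, up to sign, a sum of eigenvalues of $V_0$. The degree of the subbundle thus lies in $\mathbb{Z}\mu+\mathbb{Z}\beta$, and so is zero. Hence the subbundle is a constant subspace, invariant under $U$ and $V'$.

Such a subspace is the sum of its intersections with the blocks. If it contains one of the lines $\HH_c$ with $c<n$, then it contains them all, by the choice of $A$. It then contains $\HH_n'$, since $Q_1^T$ and $Q_2^T$ are surjective and $\beta\ne-\beta$. Otherwise it is a $V_0$-invariant subspace of $\HH_n'$ which is killed by $(Q_1,Q_2)$. It is then zero, since $Q_1$ and $Q_2$ are injective.

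So the system is irreducible on all of $T_p\M$. If $\N$ were affine, $T_p\N$ would be invariant under $U$ and $V'$, which is impossible.
\qed

For even $n$ these examples have $\dim\nu_n=|S|$, so the strict inequality in (\ref{mult}) is also needed.

\section{Conclusion}

For semisimple submanifolds which are closed under multiplication and have an irreducible point, flatness implies linearity in codimension at most $n-2$. This fails in codimension $n-1$ for even $n$, and in codimension $n$ for odd $n$. The following questions are not settled here:
\begin{itemize}
\item Does Theorem \ref{main} hold in codimension $n-1$ when $n$ is odd?
\item Is every natural Frobenius submanifold of $\M_W$ of dimension at least three a folding? The foldings $B_n\subset A_{2n-1}$, $H_3\subset D_6$ and $H_4\subset E_8$ do not satisfy (\ref{mult}), so a different argument would be needed.
\item Is there a similar bound for Frobenius submanifolds which are not semisimple, or not natural?
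\end{itemize}

\section*{Bibliography}

\begin{itemize}

\item[{[B]}] Bessis, D., {\sl Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. {\bf 181} (2015) 809-904.

\item[{[D1]}] Dubrovin, B., {\sl Geometry of 2D topological field theories}, Lecture Notes in Math. {\bf 1620} (1996) 120-348.

\item[{[D2]}] Dubrovin, B., {\sl Painlev\'e transcendents and two-dimensional topological field theory}, math/9803107.

\item[{[G]}] Guzzetti, D., {\sl Isomonodromic deformations along a stratum of the coalescence locus}, arXiv:2111.02969.

\item[{[H]}] Hertling, C., {\sl Frobenius manifolds and moduli spaces for singularities}, Cambridge Univ. Press (2002).

\item[{[HM]}] Hertling, C. and Manin, Yu., {\sl Unfoldings of meromorphic connections and a construction of Frobenius manifolds}, math/0207089.

\item[{[JMMS]}] Jimbo, M., Miwa, T., M\^ori, Y. and Sato, M., {\sl Density matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent}, Physica D {\bf 1} (1980) 80-158.

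\item[{[K]}] Katz, N.M., {\sl Rigid local systems}, Princeton Univ. Press (1996).

\item[{[L]}] Lin, J., {\sl Natural Frobenius submanifolds}, arXiv:0708.3151.

\item[{[R]}] Reyes, F., {\sl Isomonodromic deformations along the caustic of a Dubrovin--Frobenius manifold}, SIGMA {\bf 19} (2023) 092.

\item[{[Sa]}] Sabbah, C., {\sl D\'eformations isomonodromiques et vari\'et\'es de Frobenius}, EDP Sciences (2002).

\item[{[S1]}] Strachan, I.A.B., {\sl Frobenius submanifolds}, math/9912081.

\item[{[S2]}] Strachan, I.A.B., {\sl Frobenius manifolds: natural submanifolds and induced bi-Hamiltonian structures}, math/0201039.

\item[{[SW]}] Segal, G. and Wilson, G., {\sl Loop groups and equations of KdV type}, Publ. Math. IH\'ES {\bf 61} (1985) 5-65.

\item[{[Z]}] Zuber, J.-B., {\sl On Dubrovin topological field theories}, Mod. Phys. Lett. {\bf A9} (1994) 749-760.

\end{itemize}

\end{document}
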